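\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\uCH}{\underline{\mathrm{CH}}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\mm}{\mathfrak{m}}
\allowdisplaybreaks

\begin{document}
\begin{center}
{\large\bf The equivariant ribbon Kazhdan-Lusztig polynomials of matroids}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Abstract.}
To a matroid with a group action and a set $S$ of positive integers we attach a ribbon Kazhdan-Lusztig polynomial. The two extreme choices of $S$ give the equivariant Kazhdan-Lusztig and inverse Kazhdan-Lusztig polynomials, and the constant term is the rank-selected homology of the lattice of flats. For every matroid, we prove that the linear coefficient is an honest representation for all $S$, and that every coefficient is honest when $S$ is a ray together with at most one more element. This extends the positivity theorems of Braden, Huh, Matherne, Proudfoot and Wang. We also express all these polynomials through the flag $h$-vector, by means of a single quadratic equation in two noncommuting variables. It follows that the flag $h$-vector of a geometric lattice of rank $r$ satisfies $2^{r-3}$ linearly independent sharp inequalities, one of which says that there are at least as many hyperplanes as points. For uniform matroids every coefficient is a skew Specht module, which unifies two formulas of Gao, Xie and Yang.

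\medskip
\noindent\emph{AMS Classification 2020:} 05B35, 05E10, 05E18, 06C10

\section{Introduction}

The Kazhdan-Lusztig polynomial of a matroid goes back to Elias, Proudfoot and Wakefield \cite{EPW}, and its inverse to Gao and Xie \cite{GX}. Their equivariant versions are due to Gedeon, Proudfoot and Young \cite{GPY} and to Proudfoot \cite{P}. Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW} proved that the coefficients of both are honest representations. The conjectured log-concavity of these coefficients has since been disproved, by Cheng and Liu \cite{CL} for the first polynomial and by Badalov \cite{Ba} for the second. Thus one would like to know which stronger forms of positivity do hold for all matroids.

Uniform matroids suggest a direction. Gao, Xie and Yang \cite{GXY} showed that, for the uniform matroid of rank $d$ on $m+d$ elements, the coefficient of $t^j$ in either polynomial is a skew Specht module. For the Kazhdan-Lusztig polynomial this refines a formula of Lee, Nasr and Radcliffe \cite{LNR}. In both cases the diagram consists of $(m+1,2^j)$ and a tail of $d-2j-1$ cells. The tail is a row for the Kazhdan-Lusztig polynomial and a column for its inverse. The purpose of this paper is to let the tail be any ribbon, to define the resulting invariants for arbitrary matroids, and to study their positivity. We prove positivity for all ribbons when $j\le 1$, and for a family of ribbons running from the row to the column when $j$ is arbitrary. For $j\ge 2$ we do not settle the remaining ribbons, except for uniform matroids.

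Wakefield \cite{W} and Proudfoot, Xu and Young \cite{PXY} wrote the Kazhdan-Lusztig coefficients as signed sums of flag numbers, and Coron \cite{C} studied them through complexes built from flags. We give a short formula for all ribbon coefficients in terms of the flag $h$-vector, in the spirit of the work of Bayer and Ehrenborg \cite{BE} on toric $h$-vectors. It converts our positivity theorem into linear inequalities for geometric lattices. Nyman and Swartz \cite{NS} obtained inequalities between pairs of entries of the flag $h$-vector from the weak Bruhat order. Ours are of a different kind: they extend the inequality between points and hyperplanes \cite{BK,Gr}, and all of them are equalities for modular lattices.

We now give the definitions. Let $M$ be a loopless matroid of rank $r\ge1$ on $E$, and let a finite group $W$ act on $E$ preserving $M$. For a flat $F$, let $M_F$ be the restriction to $F$, let $M^F$ be the contraction by $F$, and let $W_F$ be the stabilizer. For flats $F\le G$, put $r(F,G)=\rk G-\rk F$.

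An element $f$ of the equivariant incidence algebra \cite{P} assigns to each pair $F\le G$ an element $f(F,G)\in\mathrm{VRep}(W_F\cap W_G)[t]$, compatibly with conjugation. In terms of characters, the product is
\[
(f*g)(F,G)(w)=\sum_{F\le K\le G,\ wK=K} f(F,K)(w)\,g(K,G)(w).
\]
Write $\delta$ for the identity, and let $\zeta_t(F,G)$ be $t^{r(F,G)}$ times the trivial representation. The equivariant Kazhdan-Lusztig polynomials of the intervals form the unique element $P$ with the following properties \cite{P,PXY}:
\begin{itemize}
\item[(1)] $P(F,F)$ is the trivial representation;
\item[(2)] $\deg P(F,G)<r(F,G)/2$ for $F<G$;
\item[(3)] the element $Z=\zeta_t*P$ satisfies $Z(F,G)(t)=t^{r(F,G)}Z(F,G)(t^{-1})$.
\end{itemize}
The inverse polynomials are defined by $Q(F,G)=(-1)^{r(F,G)}P^{-1}(F,G)$. The values of $P$, $Q$ and $Z$ at $(\emptyset,E)$ are denoted by $P_M^W(t)$, $Q_M^W(t)$ and $Z_M^W(t)$.

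We index the coefficients by their distance from the degree bound. For $k\ge1$, let
\[
P^{[k]}(F,G)=[t^{(r(F,G)-k)/2}]\,P(F,G),
\]
which is zero unless the exponent is a nonnegative integer. For a composition $\alpha$ with $\ell(\alpha)$ parts, set
\begin{equation}\label{eq-ribbon}
R_\alpha=\sum_{\gamma}(-1)^{\ell(\alpha)-\ell(\gamma)}\,
P^{[\gamma_1]}*P^{[\gamma_2]}*\cdots*P^{[\gamma_{\ell(\gamma)}]},
\end{equation}
where $\gamma$ runs over the compositions obtained from $\alpha$ by merging adjacent parts, including $\alpha$ itself. This is the Jacobi-Trudi formula for a ribbon, with $P^{[k]}$ in place of $h_k$. Given a set $S$ of positive integers, let $\alpha(S,k)$ be the composition of $k$ whose proper partial sums are the elements of $S$ less than $k$. We define the \emph{equivariant ribbon Kazhdan-Lusztig polynomial} by
\[
R^W_{M,S}(t)=\sum_{j=0}^{\lfloor (r-1)/2\rfloor}R_{\alpha(S,\,r-2j)}(\emptyset,E)\,t^j .
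\]
From the definition and the expansion $P^{-1}=\sum_{i\ge0}(\delta-P)^{*i}$, we get
\begin{equation}\label{eq-ends}
R^W_{M,\emptyset}(t)=P_M^W(t),\qquad R^W_{M,\{1,2,3,\ldots\}}(t)=Q_M^W(t).
\end{equation}
For $S\subseteq\{1,\ldots,r-1\}$, let $f_S$ be the permutation representation on the chains of flats with rank set $S$. Then the constant term of $R^W_{M,S}(t)$ is
\[
\beta_S=\sum_{U\subseteq S}(-1)^{|S\setminus U|}f_U .
\]
This is the rank-selected homology representation \cite{S}. The dimensions of the $\beta_S$ form the flag $h$-vector.

The rest of the paper has two parts. Section \ref{sec-ih} recalls the intersection cohomology of a matroid and develops the properties of complexes that we need. Section \ref{sec-ribbon} contains the positivity theorem, the formula in terms of the flag $h$-vector, and the computation for uniform matroids.

\section{Intersection cohomology}\label{sec-ih}

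In this section we work over $\QQ$. Our goal is Lemma \ref{lem-cancel}, which controls the cohomology of a complex at one flat by its cohomology at larger flats.

\subsection{Stalks and costalks}

The graded M\"obius algebra $B(M)$ has a basis of elements $y_F$ of degree $\rk F$, one for each flat. The product $y_Fy_G$ is $y_{F\vee G}$ if $\rk F+\rk G=\rk(F\vee G)$, and is zero otherwise. Let $\mm$ be its ideal of elements of positive degree. There are natural surjections from $B(M)$ onto $B(M^F)$ and $B(M_F)$; the second one kills $y_G$ for $G\not\le F$. The algebra $B(M)$ is a subalgebra of the augmented Chow ring $\CH(M)$, and the Chow ring is $\uCH(M)=\CH(M)/\mm\,\CH(M)$. We use the following results. Note that the references interchange the symbols $M_F$ and $M^F$.

\begin{thm}[{\cite{BHMPW0,BHMPW}}]\label{thm-input}
Every loopless matroid $M$ has a graded $B(M)$-module $\IH(M)$ with $B(M)\subseteq\IH(M)\subseteq\CH(M)$, stable under automorphisms, for which the following hold.
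\begin{itemize}
\item[(1)] The module $\IH(M)$ is a direct summand of $\CH(M)$. It has a nondegenerate pairing $\IH^i(M)\times\IH^{\rk M-i}(M)\to\QQ$, invariant under automorphisms, for which the elements of $B(M)$ are self-adjoint.
\item[(2)] For each flat $F$ there is a $W_F$-equivariant isomorphism of $B(M)$-modules $y_F\CH(M)\cong\CH(M^F)$, which lowers degrees by $\rk F$ and takes $y_F\IH(M)$ onto $\IH(M^F)$.
\item[(3)] For each proper flat $F$ there is a surjection of graded $B(M)$-modules
\[
\CH(M)\longrightarrow\uCH(M^F)\otimes\CH(M_F),
\]
where $B(M)$ acts on the second factor.
\item[(4)] The equivariant Hilbert series of $\IH(M)/\mm\,\IH(M)$ and $\IH(M)$ are $P_M^W(t)$ and $Z_M^W(t)$, respectively.
\end{itemize}
\end{thm}

It is convenient to change the grading. By a \emph{module} we mean a finite-dimensional $B(M)$-module with an integer grading, called \emph{weight}, such that $y_F$ lowers weights by $2\rk F$. All homomorphisms preserve weights. A subscript $n$ denotes the part of weight $n$, and $N\langle n\rangle$ is $N$ with its weights raised by $n$.

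For a flat $G$, let $I_G$ be $\IH(M_G)$, with $\IH^i(M_G)$ placed in weight $\rk G-2i$. It is isomorphic to its dual $I_G^*$. A finite direct sum of modules $I_G\langle n\rangle$ is called \emph{pure}. A \emph{complex} always means a bounded cochain complex of pure modules, unless we have applied a functor to it. It is $\Gamma$-equivariant, for a subgroup $\Gamma\le W$, if $\Gamma$ acts on it compatibly with the action on $B(M)$.

For a module $N$, we grade $y_FN$ by the weight in $N$ plus $\rk F$. The \emph{stalk} and the \emph{costalk} of $N$ at $F$ are
\[
\sigma_FN=y_FN/\mm\,y_FN,\qquad \kappa_FN=\{x\in y_FN:\mm x=0\}.
\]
Observe that $\mm\,y_FN=\sum_{G>F}y_GN$. There are natural isomorphisms
\[
y_F(N^*)\cong(y_FN)^*,\qquad \kappa_F(N^*)\cong(\sigma_FN)^* .
\]
The stalk and costalk of $I_G$ at $F$ vanish unless $F\le G$, and both are $\QQ$ in weight $0$ if $F=G$. If $F<G$, then Theorem \ref{thm-input} shows that $(\sigma_FI_G)_k$ has class $P^{[k]}(F,G)$ for $k\ge 1$, and that
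\begin{equation}\label{eq-weights}
\sigma_FI_G\text{ has weights in }[1,r(F,G)],\qquad
\kappa_FI_G\text{ has weights in }[-r(F,G),-1].
\end{equation}
Let $\mu_FN$ be the image of the natural map $\kappa_FN\to\sigma_FN$. By \eqref{eq-weights}, the dimension of $(\mu_FN)_n$ is the multiplicity of $I_F\langle n\rangle$ in a pure module $N$.

\begin{lem}\label{lem-split}
Let $N$ be pure, and choose a graded complement $V_G$ of $\mm\,y_GN$ in $y_GN$ for each flat $G$. Then $y_FN=\bigoplus_{G\ge F}V_G$ for all $F$.
\end{lem}

\begin{proof}
Downward induction on $F$ gives $y_FN=\sum_{G\ge F}V_G$. By Theorem \ref{thm-input} and the identity $Z=\zeta_t*P$, we have $\dim N=\sum_G\dim\sigma_GN$. Hence the sum is direct for $F=\emptyset$, and so for every $F$.
\end{proof}

\subsection{Homomorphisms}

The next lemma is an analogue of Ginzburg's description of maps between intersection cohomology modules \cite{Gi}. List the flats as $K_1,K_2,\ldots$ so that every initial segment is an order ideal. Let $\Hom_{\le i}(N,N')$ consist of the homomorphisms that vanish on $y_{K_h}N$ for all $h>i$.

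\begin{lem}\label{lem-hom}
For pure modules $N$ and $N'$, restriction to $y_{K_i}N$ gives a natural isomorphism
\[
\Hom_{\le i}(N,N')/\Hom_{\le i-1}(N,N')\cong\Hom(\sigma_{K_i}N,\kappa_{K_i}N').
\]
\end{lem}

\begin{proof}
Put $K=K_i$. An element of $\Hom_{\le i}(N,N')$ kills $\mm\,y_KN$, so its restriction to $y_KN$ is a map $\sigma_KN\to\kappa_KN'$. This restriction is zero exactly for the elements of $\Hom_{\le i-1}(N,N')$. It remains to prove surjectivity.

We claim that every linear functional $\xi$ on $(\sigma_KN)_n$ is induced by a homomorphism $N\to I_K\langle n\rangle$. It is enough to treat $N=I_G$ with $K<G$. Apply Theorem \ref{thm-input}(3) to the flat $K$ of $M_G$. The resulting map is surjective on stalks at $K$. By Theorem \ref{thm-input}(2), both stalks have the dimension of $\uCH((M_G)^K)$, so it is bijective on these stalks. Since $I_G$ is a summand of $\CH(M_G)$, the stalk $\sigma_KI_G$ embeds in $\uCH((M_G)^K)$. Extend $\xi$ to a homogeneous functional on that space, and tensor it with a projection $\CH(M_K)\to\IH(M_K)$. This proves the claim.

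By duality, every $\eta\in(\kappa_KN')_n$ is the image of $y_K$ under a homomorphism $I_K\langle n\rangle\to N'$. The composite $N\to I_K\langle n\rangle\to N'$ vanishes on $y_FN$ for $F\not\le K$, and induces $x\mapsto\xi(x)\eta$ at $K$. Such maps span $\Hom(\sigma_KN,\kappa_KN')$.
\end{proof}

\begin{cor}\label{cor-lift}
Let $C$ and $C'$ be complexes, one of which involves only shifts of modules $I_G$ with $G\le F$. Suppose that
\[
\Hom\bigl(H^i(\sigma_KC),H^{i+1}(\kappa_KC')\bigr)=0\qquad\text{for all $K<F$ and all $i$}.
\]
Then every map $H^\bullet(\sigma_FC)\to H^\bullet(\kappa_FC')$ preserving degrees and weights is induced by a chain map $C\to C'$. If the data are equivariant for a group fixing $F$, then the chain map may be chosen equivariant.
\end{cor}

\begin{proof}
List the flats in $[\emptyset,F]$ first. By Lemma \ref{lem-hom}, the Hom complex $\Hom^\bullet(C,C')$ surjects onto $\Hom^\bullet(\sigma_FC,\kappa_FC')$, and the kernel has a filtration with quotients $\Hom^\bullet(\sigma_KC,\kappa_KC')$ for $K<F$. The hypothesis makes $H^1$ of the kernel vanish, so the map on $H^0$ is onto. For the last assertion, average over the group.
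\end{proof}

Call a complex $C$ \emph{minimal} if $\mu_FC$ has zero differential for every $F$. By Lemma \ref{lem-hom} and \eqref{eq-weights}, the endomorphisms of $I_F$ are scalars. So if $C$ is not minimal, some component $I_F\langle n\rangle\to I_F\langle n\rangle$ of its differential is invertible and can be cancelled by Gaussian elimination. Thus every complex is homotopy equivalent to a minimal one. We use minimal complexes only to prove vanishing statements, for which the group action can be ignored.

\subsection{Standard complexes}

The following complexes play the role of the small Rouquier complexes in \cite{BHMPW}, and the argument for (2) follows the perversity arguments of \cite{BHMPW,EW}. We include a proof of the exact statement needed here. The \emph{fiber} of a chain map $C\to C'$ is its shifted cone, with terms $C^i\oplus C'^{\,i-1}$.

\begin{lem}\label{lem-standard}
For each flat $G$ there is a $W_G$-equivariant complex $D_G$, made of one copy of $I_G$ in degree $0$ and of shifts of modules $I_K$ with $K<G$, such that:
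\begin{itemize}
\item[(1)] $\sigma_KD_G$ is acyclic for all $K\ne G$;
\item[(2)] if $K<G$ and $H^i(\mu_KD_G)_n\ne0$, then $i=n\ge1$.
\end{itemize}
\end{lem}

\begin{proof}
We first describe an operation that is available once $D_K$ has been constructed. Let $C$ be a $\Gamma$-equivariant complex, and let $X$ be the sum of some of the weight spaces of $H^\bullet(\sigma_KC)$. The costalks of $D_K^*$ are acyclic away from $K$. Hence Corollary \ref{cor-lift} gives a $\Gamma_K$-equivariant map $C\to D_K^*\otimes X$ inducing the projection onto $X$ at $K$. Replace $C$ by the fiber of the associated map
\[
C\longrightarrow\mathrm{Ind}_{\Gamma_K}^{\Gamma}(D_K^*\otimes X).
\]
This deletes $X$ and its translates from the stalk cohomology at the flats in the orbit of $K$. Any other change to the stalks occurs at flats of smaller rank. We call this operation \emph{removing} $X$.

Now use induction on $\rk G$. Start with $I_G$ and remove all stalk cohomology at the flats $K<G$, in order of decreasing rank. The result is a complex $D=D_G$ satisfying (1).

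To prove (2), we first show that both $C=D$ and $C=D^*$ satisfy
\begin{equation}\label{eq-perverse}
H^i(\sigma_KC)_n\ne0\quad\Longrightarrow\quad n\ge i .
\end{equation}
For $D$ this follows from (1). By Lemma \ref{lem-split}, the complex $y_FD$ is filtered by the stalks of $D$ at the flats containing $F$. For $F\le G$ its cohomology is therefore $\QQ$, in degree $0$ and weight $-r(F,G)$. Thus $y_FD^*$ has cohomology $\QQ$ in degree $0$ and weight $r(F,G)$.

For a pure module $N$, consider the chain complex with $p$-th term
\[
\bigoplus_{K=K_0<K_1<\cdots<K_p}y_{K_p}N ,
\]
whose differential is the alternating sum of the maps omitting $K_1,\ldots,K_p$. Here omitting $K_p$ uses the inclusion $y_{K_p}N\subseteq y_{K_{p-1}}N$. By Lemma \ref{lem-split}, it is the direct sum over $F\ge K$ of $V_F$ tensored with the augmented chain complex of the poset $(K,F]$. That poset is a cone for $F>K$, so we have a natural resolution of $\sigma_KN$.

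Apply this resolution to $D^*$ and filter by the rank of the last flat $F=K_p$. By Folkman's theorem \cite{F}, the open interval $(K,F)$ has reduced homology only in dimension $r(K,F)-2$. Hence a flat $F\in[K,G]$ can contribute to $H^i(\sigma_KD^*)_n$ only if
\[
i=-r(K,F),\qquad n=r(F,G)-r(K,F).
\]
This proves \eqref{eq-perverse} for $D^*$.

Next let $C$ be a minimal complex satisfying \eqref{eq-perverse}. We claim that every summand $I_K\langle n\rangle$ of $C^i$ has $n\ge i$. Otherwise choose one with $n<i$ and with $K$ maximal. By \eqref{eq-weights}, the summands indexed by flats larger than $K$ contribute to $(\sigma_KC)_n$ only in degrees at most $n-1\le i-2$. In degrees at least $i-1$ we therefore have $(\sigma_KC)_n=(\mu_KC)_n$, with zero differential. So $H^i(\sigma_KC)_n\neq0$, contrary to \eqref{eq-perverse}.

Applying the claim to a minimal model of $D$ and to its dual gives $i=n$ in (2). Finally, suppose that this model has a summand $I_K\langle n\rangle$ with $K<G$ and $n\le0$, and choose $K$ maximal. The summands indexed by larger flats contribute only positive weights at $K$. Hence $(\sigma_KD)_n$ has nonzero cohomology, contrary to (1).
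\end{proof}

\begin{lem}\label{lem-cancel}
Let $C$ be a complex with $H^i(\sigma_FC)_n\ne0$ and $H^i(\mu_FC)_n=0$. Then there are a flat $G>F$ and an integer $h\ge1$ such that
\[
H^{i+1-h}(\sigma_GC)_{n-h}\ne0 .
\]
\end{lem}

\begin{proof}
We begin with an observation. Suppose that a minimal complex has acyclic stalks at all flats larger than $G$. Then it has no summand indexed by such a flat, since a maximal one would give stalk cohomology. So $\kappa_G$, $\sigma_G$ and $\mu_G$ agree on it.

Let $G$ be maximal among the flats larger than $F$ at which $C$ has stalk cohomology, and put $X=H^\bullet(\sigma_GC)$. By the observation and Corollary \ref{cor-lift}, there is a chain map $D_G\otimes X\to C$ inducing an isomorphism on stalk cohomology at $G$. Its cone $C'$ has no stalk cohomology at $G$, and has the same stalk cohomology as $C$ elsewhere. There is an exact sequence
\[
H^i(\mu_FC)_n\longrightarrow H^i(\mu_FC')_n\longrightarrow H^{i+1}(\mu_FD_G\otimes X)_n .
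\]
If the conclusion of the lemma fails, the last term is zero by Lemma \ref{lem-standard}(2). Then $C'$ is again a counterexample. Repeating this step, we reach a counterexample with acyclic stalks at all flats larger than $F$. This contradicts the observation.
\end{proof}

\section{Ribbon polynomials}\label{sec-ribbon}

In view of \eqref{eq-ends}, the known positivity results read as follows.

\begin{thm}[{\cite{BHMPW}}]
If $S=\emptyset$ or $S=\{1,2,3,\ldots\}$, then the coefficients of $R^W_{M,S}(t)$ are honest representations of $W$.
\end{thm}

By a \emph{ray} we mean the empty set or a set $\{s,s+1,s+2,\ldots\}$. Our main result is the following.

\begin{thm}\label{thm-main}
Let $W\curvearrowright M$ be any equivariant loopless matroid. The coefficient of $t^j$ in $R^W_{M,S}(t)$ is an honest representation of $W$ in each of the following cases:
\begin{itemize}
\item[(i)] $j\le1$, and $S$ is arbitrary;
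\item[(ii)] $j$ is arbitrary, and $S$ is a ray together with at most one more element.
\end{itemize}
\end{thm}

The proof occupies Subsection \ref{sub-proof}. In Subsection \ref{sub-flag} we express $R^W_{M,S}(t)$ through the flag $h$-vector, and in Subsection \ref{sub-ineq} we write out the inequalities given by (i). Subsection \ref{sub-uniform} treats uniform matroids.

\subsection{Proof of Theorem \ref{thm-main}}\label{sub-proof}

If the $P^{[k]}$ were the graded pieces of a Koszul algebra, the positivity of \eqref{eq-ribbon} would be a standard fact \cite{PP}. We have no such algebra. Instead we build a complex of pure modules one step at a time, so that each ribbon appears as a stalk cohomology group.

\medskip
\noindent\textit{Proof of Theorem \ref{thm-main}.}
Put $k=r-2j\ge1$, and write
\[
\alpha(S,k)=(n_\ell-n_{\ell-1},\ldots,n_1-n_0),\qquad 0=n_0<n_1<\cdots<n_\ell=k .
\]
In case (ii) we have $n_i=i$ for $i\le\ell-2$. Let $\rho_0=\delta$, and let $\rho_q=R_{(n_q-n_{q-1},\ldots,n_1-n_0)}$ for $1\le q\le\ell$. We must show that $\rho_\ell(\emptyset,E)$ is honest. Grouping the terms of \eqref{eq-ribbon} by their first part gives
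\begin{equation}\label{eq-rec}
\rho_{q+1}=\sum_{i=0}^q(-1)^{q-i}P^{[n_{q+1}-n_i]}*\rho_i .
\end{equation}

Consider pairs $(F,n)$ consisting of a flat and an integer. In case (i), call such a pair \emph{low} if $r(F,E)-n\le2$. In case (ii), call every pair low. In both cases $(\emptyset,k)$ is low, and
\begin{equation}\label{eq-low}
(F,n)\text{ low},\quad F\le G,\quad n\le n'+r(F,G)\qquad\Longrightarrow\qquad(G,n')\text{ low}.
\end{equation}

To \emph{clean} a $W$-equivariant complex means to remove its stalk cohomology at all pairs that are not low, in order of decreasing rank, as in the proof of Lemma \ref{lem-standard}. By Lemma \ref{lem-standard}(2) and \eqref{eq-weights}, the cohomology of $\sigma_FD_K^*$ and of $\mu_FD_K^*$ vanishes unless $F\le K$, and has weights at most $r(F,K)$. Hence, by \eqref{eq-low}, cleaning changes neither $H^i(\sigma_FC)_n$ nor $H^i(\mu_FC)_n$ when $(F,n)$ is low.

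For $q=0,1,\ldots,\ell-1$ we shall construct a $W$-equivariant complex $C_q$ with the following properties.
\begin{itemize}
\item[(a)] If $(F,n)$ is low and $H^i(\mu_FC_q)_n\ne0$, then $0\le i\le q$ and $n=n_i$.
\item[(b)] If $H^i(\sigma_FC_q)_n\ne0$, then $(F,n)$ is low and $0\le i\le q$. Moreover, $n<n_{i+1}$ if $i<q$, and $n>n_i$ if $F\ne E$.
\item[(c)] If $(F,n)$ is low and $n>n_q$, then
\[
\sum_i(-1)^iH^i(\sigma_FC_q)_n=\sum_{i=0}^q(-1)^i\bigl(P^{[n-n_i]}*\rho_i\bigr)(F,E)
\quad\text{in }\mathrm{VRep}(W_F).
\]
\end{itemize}
Given $C_q$, put $V(F)=H^q(\sigma_FC_q)_{n_{q+1}}$. By (b), this is the only cohomology of $\sigma_FC_q$ in weight $n_{q+1}$. Thus (c) and \eqref{eq-rec} yield
\begin{equation}\label{eq-V}
V(F)=\rho_{q+1}(F,E)\qquad\text{whenever $(F,n_{q+1})$ is low},
\end{equation}
while $V(F)=0$ otherwise. For $q=\ell-1$ and $F=\emptyset$, this proves the theorem.

We obtain $C_0$ by cleaning the module $I_E$, placed in degree $0$. Suppose that $C_q$ has been constructed and that $q\le\ell-2$. Put $n=n_{q+1}$ and
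\[
N=\bigoplus_F I_F\langle n\rangle\otimes V(F).
\]
This is a $W$-equivariant pure module. Its stalk at $F$ has weights at least $n$, and $(\sigma_FN)_n=V(F)$.

We claim that there is an equivariant chain map from $C_q$ to the module $N$, placed in degree $q$, which induces the identity on each $V(F)$. It suffices to construct the component indexed by one flat $F$ in each orbit with $V(F)\ne0$. By Corollary \ref{cor-lift} and \eqref{eq-weights}, this is possible provided that
\begin{equation}\label{eq-obstruction}
H^{q-1}(\sigma_KC_q)_{n-h}=0\qquad\text{for $K<F$ and $1\le h\le r(K,F)$}.
\end{equation}
Suppose that one of these groups is nonzero. By (b), we have $q\ge1$, the pair $(K,n-h)$ is low, and
\[
n_{q-1}<n-h<n_q .
\]
In case (ii) this is impossible, since $n_q-n_{q-1}=1$. In case (i) it forces $h\ge2$. Also $\rho_{q+1}(F,E)\ne0$ by \eqref{eq-V}, so that $r(F,E)\ge n$. Therefore
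\[
r(K,E)-(n-h)\ge r(K,F)+h\ge4,
\]
and $(K,n-h)$ is not low. This contradiction proves the claim.

Let $C'$ be the fiber of this chain map, so that $N$ lies in degree $q+1$. Let $C_{q+1}$ be obtained by cleaning $C'$. Property (a) is clear. Property (c) follows from \eqref{eq-V}, because by \eqref{eq-low} only flats $G$ with $(G,n)$ low contribute to the new term at a low pair.

As for (b), the stalk cohomology of $C'$ agrees with that of $C_q$ outside degrees $q$ and $q+1$, and there is an exact sequence
\[
0\to H^q(\sigma_FC')\to H^q(\sigma_FC_q)\to\sigma_FN\to H^{q+1}(\sigma_FC')\to0 .
\]
The middle map is bijective in weight $n$. This gives all of (b), except for the vanishing
\begin{equation}\label{eq-vanish}
H^q(\sigma_FC_{q+1})_m=0\qquad\text{for }m\ge n,
\end{equation}
which so far is known only for $m=n$.

We prove \eqref{eq-vanish} by downward induction on $F$. Suppose that it fails for some $m>n$. Then $(F,m)$ is low, so $H^q(\mu_FC_{q+1})_m=0$ by (a). Lemma \ref{lem-cancel} provides $G>F$ and $h\ge1$ with
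\[
H^i(\sigma_GC_{q+1})_{m-h}\ne0,\qquad i=q+1-h .
\]
Here $0\le i\le q$. We have $m-h<n_{i+1}$, by property (b) of $C_q$ if $i<q$ and by the induction hypothesis if $i=q$. Since the $n_i$ are strictly increasing integers,
\[
m-h<n_{i+1}\le n_{q+1}-(q-i)=n-h+1 .
\]
Thus $m\le n$, a contradiction. This finishes the construction of $C_{q+1}$ and the proof.
\qed

\medskip
The restrictions on $j$ and $S$ were used only to establish \eqref{eq-obstruction}. We do not know whether the theorem holds without them.

The relation between $P$ and $Q$ was used in \cite{GXY} to compute $P$ for uniform matroids. For a general matroid, case (ii) shows that the truncations of this relation bound $P$ alternately from above and from below. Write $Q^{[0]}=\delta$, and define $Q^{[i]}$ from $Q$ in the same way as $P^{[i]}$ from $P$.

\begin{cor}
For $0\le q<k$, the value of $\sum_{i=0}^q(-1)^{q-i}P^{[k-i]}*Q^{[i]}$ on any interval of flats is an honest representation.
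\end{cor}

\begin{proof}
By \eqref{eq-ends} we have $Q^{[i]}=R_{(1^i)}$. By \eqref{eq-rec} the sum equals $R_{(k-q,1^q)}$, which corresponds to the ray starting at $k-q$.
\end{proof}

\subsection{A formula in terms of the flag $h$-vector}\label{sub-flag}

Let $a$ and $b$ be noncommuting variables. For a word $u$ of length $n-1$, let $\beta(u)$ be the following element of the incidence algebra. On an interval of rank $n$ it is the representation $\beta_U$ of that interval, where $U$ is the set of positions of $b$ in $u$. On all other intervals it is zero. Extend $\beta$ linearly to power series in $a$ and $b$. A word in $a$ and $a+b$ is sent to the representation $f_U$, where $U$ is the set of positions of $a+b$. Since such words span,
\begin{equation}\label{eq-mult}
\beta\bigl(u(a+b)v\bigr)=\beta(u)*\beta(v).
\end{equation}

Let $T=\sum_{j\ge0}T_jt^j$ be the unique solution of
\begin{equation}\label{eq-T}
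T=1+t\,(ab-bTa)\,T .
\end{equation}
Each $T_j$ is homogeneous of degree $2j$ in $a$ and $b$, and
\[
T=1+(ab-ba)\,t+(abab-abba-baab+bbaa)\,t^2+\cdots .
\]

\begin{thm}\label{thm-flag}
Let $k=r-2j\ge1$. Put $u_i=b$ for $i\in S$ and $u_i=a$ for $i\notin S$. Then
\[
[t^j]\,R^W_{M,S}(t)=\beta\bigl([t^j]\;Tu_1Tu_2\cdots Tu_{k-1}T\bigr)(\emptyset,E).
\]
In particular, the coefficients of $t^j$ in $P_M^W(t)$ and $Q_M^W(t)$ are obtained by applying $\beta$ to $[t^j]\,T(aT)^{k-1}$ and $[t^j]\,T(bT)^{k-1}$, respectively.
\end{thm}

\begin{proof}
We first treat $P$. Let $x$ and $y$ be central variables, and substitute $xy$ for $t$ in $T$. By \eqref{eq-T}, we have $T^{-1}=1-xy\,ab+xy\,bTa$. Expanding both sides then shows that
\begin{equation}\label{eq-factor}
(1-ya)(1+xb)=(1+xbT)(T^{-1}-ya).
\end{equation}
Put
\[
g=x(1-xa)^{-1},\qquad p=y(T^{-1}-ya)^{-1}=\sum_{k\ge1}y^k\,T(aT)^{k-1},
\]
and let $z=g+p+g(a+b)p$. In each of these three series, the part of degree $n-1$ in $a,b$ is homogeneous of degree $n$ in $x,y$. Using \eqref{eq-factor}, we find
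\begin{align*}
z&=(1-xa)^{-1}\bigl(x+(1+xb)p\bigr)\\
&=(1-xa)^{-1}\bigl(x+y(1-ya)^{-1}(1+xbT)\bigr)\\
&=(1-xa)^{-1}(1-ya)^{-1}\bigl(x+y+xy\,(bT-a)\bigr).
\end{align*}
Hence $z$ is symmetric in $x$ and $y$.

Now set $x=t$ and $y=1$, and let $P'=\delta+\beta(p)$. The coefficient of $t^j$ in $T(aT)^{k-1}$ contributes only to intervals of rank $k+2j$, so $P'$ satisfies the degree condition defining $P$. Since $\zeta_t=\delta+\beta(g)$, equation \eqref{eq-mult} gives $\zeta_t*P'=\delta+\beta(z)$, which is palindromic by the symmetry of $z$. Therefore $P'=P$, and
\[
P^{[k]}=\sum_{j\ge0}\beta\bigl([t^j]\,T(aT)^{k-1}\bigr).
\]

By \eqref{eq-mult}, the product $P^{[\gamma_1]}*\cdots*P^{[\gamma_{\ell(\gamma)}]}$ is given by the same expression, with $a$ replaced by $a+b$ at the proper partial sums of $\gamma$. The alternating sum in \eqref{eq-ribbon} then places the letter $(a+b)-a=b$ at each position in $S$.
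\end{proof}

Theorem \ref{thm-flag} exhibits a symmetry between $P$ and $Q$. The anti-automorphism that reverses words and interchanges $a$ and $b$ preserves the equation $T^{-1}=1-t\,ab+t\,bTa$, so it fixes $T$. It therefore interchanges $T(aT)^{k-1}$ and $T(bT)^{k-1}$. In other words, the formula for $Q_M^W(t)$ is obtained from the one for $P_M^W(t)$ by replacing each $\beta_U$ with $\beta_{U'}$, where $U'=\{r-i:1\le i<r,\ i\notin U\}$.

\subsection{Inequalities for geometric lattices}\label{sub-ineq}

For $j=1$, the two theorems combine into a statement that does not mention Kazhdan-Lusztig polynomials.

\begin{cor}\label{cor-ineq}
Let $r\ge3$, and let $u=u_1\cdots u_{r-3}$ be any word in $a$ and $b$. For every geometric lattice of rank $r$ with an action of $W$, the virtual representation
\begin{equation}\label{eq-ineq}
\sum_{i=0}^{r-3}\beta\bigl(u_1\cdots u_i\,(ab-ba)\,u_{i+1}\cdots u_{r-3}\bigr)
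\end{equation}
is honest. It is zero if the lattice is modular. The $2^{r-3}$ expressions \eqref{eq-ineq} are linearly independent as linear forms in the $\beta_U$.
\end{cor}

\begin{proof}
By Theorem \ref{thm-flag}, the expression \eqref{eq-ineq} is the linear coefficient of $R^W_{M,S}(t)$, where $S$ is the set of positions of $b$ in $u$. It is honest by Theorem \ref{thm-main}(i). Every interval of a modular lattice has Kazhdan-Lusztig polynomial $1$ \cite{EPW}, so $R^W_{M,S}(t)$ is constant in that case.

For independence, write $u=a^pv$, where $v$ is empty or starts with $b$. The alphabetically first word in \eqref{eq-ineq} is $a^{p+1}bv$. It occurs exactly once, and it determines $u$.
\end{proof}

For $u=a^{r-3}$ the sum telescopes to $\beta_{\{r-1\}}-\beta_{\{1\}}$, whose dimension is the number of hyperplanes minus the number of points. The word $u=b^{r-3}$ gives the linear coefficient of $Q_M^W(t)$. The first other words appear in rank $5$. There $u=ba$ and $u=ab$ give
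\[
\beta_{\{1,2\}}+\beta_{\{1,3\}}\ \le\ \beta_{\{1,4\}}+\beta_{\{2,3\}}\ \le\ \beta_{\{2,4\}}+\beta_{\{3,4\}},
\]
where $\le$ denotes containment of representations. The three dimensions are $22,22,22$ for the Boolean lattice, and $45,66,87$ for a circuit with six elements.

\subsection{A common form of Gao, Xie and Yang's formulas}\label{sub-uniform}

Let $U_{m,d}$ be the uniform matroid of rank $d$ on $m+d$ elements, with its action of the symmetric group $\mathfrak S_{m+d}$. We draw diagrams in English notation. Given a composition $\alpha$, take the ribbon whose rows have lengths $\alpha_1,\alpha_2,\ldots$ from bottom to top. Identify its top right cell with the bottom left cell of $(m+1,2^j)$, and call the resulting skew diagram $\Lambda(m,j,\alpha)$. We write $V_\Lambda$ for the skew Specht module of a diagram $\Lambda$.

\begin{thm}\label{thm-uniform}
For all $m,d\ge1$ and every set $S$ of positive integers,
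\[
R^{\mathfrak S_{m+d}}_{U_{m,d},S}(t)=\sum_{j=0}^{\lfloor(d-1)/2\rfloor}V_{\Lambda(m,\,j,\,\alpha(S,d-2j))}\,t^j .
\]
In particular, all the coefficients are honest representations.
\end{thm}

\begin{proof}
Fix $m$ and $j$. For a composition $\alpha$ of $k$, let $\phi_\alpha$ be the Frobenius characteristic of $R_\alpha(\emptyset,E)$ for the matroid $U_{m,k+2j}$. We show that $\phi_\alpha=s_{\Lambda(m,j,\alpha)}$ by induction on $\ell(\alpha)$. If $\alpha=(k)$, then
\[
\Lambda(m,j,\alpha)=\bigl(m+k,(k+1)^j\bigr)\big/\bigl((k-1)^j\bigr),
\]
and the assertion is \cite[Theorem 3.7]{GXY}.

Suppose that $\ell(\alpha)\ge2$. Separating the terms of \eqref{eq-ribbon} with $\gamma_1=\alpha_1$ from the others gives
\[
R_\alpha=P^{[\alpha_1]}*R_{(\alpha_2,\alpha_3,\ldots)}-R_{(\alpha_1+\alpha_2,\alpha_3,\ldots)}.
\]
The restriction of a uniform matroid to a proper flat is Boolean, so its Kazhdan-Lusztig polynomial is the trivial representation. Hence only flats of rank $\alpha_1$ contribute to the product, and
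\[
\phi_\alpha=h_{\alpha_1}\phi_{(\alpha_2,\alpha_3,\ldots)}-\phi_{(\alpha_1+\alpha_2,\alpha_3,\ldots)}.
\]
For a connected skew diagram $\Lambda$, we have $h_ns_\Lambda=s_{\Lambda'}+s_{\Lambda''}$; see \cite[Section 4]{RSW}. Here $\Lambda'$ and $\Lambda''$ are formed by adding a row of $n$ cells whose last cell lies immediately below, or immediately to the left of, the bottom left cell of $\Lambda$. Thus the functions $s_{\Lambda(m,j,\alpha)}$ satisfy the same recurrence, and the theorem follows.
\end{proof}

When $S=\{1,2,3,\ldots\}$ the ribbon is a column, and the diagram is the partition $(m+1,2^j,1^{d-2j-1})$. This recovers the formula for $Q^{\mathfrak S_{m+d}}_{U_{m,d}}(t)$ in \cite[Theorem 3.2]{GXY}.

\end{document}
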